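\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\mcl}{\mathcal}

\begin{document}

\title{A Greedy Encoding that Makes\\ Countably Many Languages Regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Whether a set is recognized by a finite automaton depends on how its elements
  are encoded as words. Endrullis, Grabmayer and Hendriks showed that a single
  bijective encoding can make any countably many languages regular at once.
  Their proof turns an injective encoding into a bijective one by infinitely
  many repairs, while modifying an enumeration of all finite automata.

  We give a proof that consists of one greedy rule and two short checks.
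  It defines the bijection directly and needs no lemmas.
  We also recover their computable bijection that preserves but does not
  reflect regularity, and extend the theorem to one-letter target alphabets.
\end{abstract}

\section{Introduction}\label{sec:intro}

Before a finite automaton can decide a property of numbers, or of other objects,
these have to be written as words. The choice of notation matters: the powers of
two form a regular language in binary, but not in unary. This suggests a question:
\begin{quote}
  \textit{Which classes of sets can be made regular by one change of notation,
  if every word has to denote exactly one object?}
\end{quote}
Such a class must be countable, because there are only countably many automata.
Endrullis, Grabmayer and Hendriks~\cite[Theorem~8]{egh} proved that there is no
other restriction.

\begin{maintheorem*}
  Let $\Sigma$ and $\Gamma$ be alphabets with $|\Gamma| \ge 2$, and let $\mcl{L}$
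  be a countable class of languages over $\Sigma$. Then some bijection
  $g : \Sigma^* \to \Gamma^*$ maps every $L \in \mcl{L}$ onto a regular language.
\end{maintheorem*}

The proof in~\cite{egh} has two stages. The first encodes each word injectively
by a string of bits that record its membership in the languages of $\mcl{L}$.
The second, which takes most of the work, makes this encoding surjective.
It hands each target word to an element whose old code is indistinguishable from
that word by a growing list of automata. Such an element need not exist.
So the automata are modified as well, and an invariant on the partitions they
induce is carried through a simultaneous induction.

We avoid this existence problem by not asking for an exact match.
List the class as $L_1,L_2,\ldots$, and read a binary word as a list of wishes:
its $i$-th letter says whether it would like to denote an element of $L_i$.
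Earlier wishes have priority over later ones. The whole construction is this:
\begin{quote}
  \textit{The target words take turns, and each picks the first unused element
  among those that meet its wishes best.}
\end{quote}
Every element gets picked, since it is a perfect match for infinitely many words.
And among the words that share their first $i$ wishes, those that come later can
only do worse on these wishes, so the outcome eventually stays the same.
This makes the image of $L_i$ regular. Section~\ref{sec:main} spells out these
two observations. No intermediate encoding, list of automata, or invariant is
involved.

\subsection*{Further Related Work}

The closest work is~\cite{egh}, which contains the only published proof of the
Main Theorem that we know of. We take two ideas from it: comparing code words with
strings of membership bits (Lemma~2 there), and serving the target words one at a
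time with the first suitable unused element (Lemma~6 there). What we add is the
best-match rule and the monotonicity argument that goes with it.

Two other lines of work are close. Marini, Simi, Sorbi and
Sorrentino~\cite{msss} observe that the Boolean algebras of regular,
context-sensitive and decidable languages are isomorphic; see also Selivanov and
Konovalov~\cite{sk}. Such an isomorphism permutes the singletons, so this already
yields the Main Theorem for the decidable languages. The general case can be
reached by enlarging $\mcl{L}$ to a suitable algebra and applying a back-and-forth
isomorphism theorem for countable Boolean algebras.

The second line is topological. By a theorem of von Neumann, with short proofs by
Halmos~\cite{halmos} and Yorke~\cite{yorke}, if two sequences in a compact metric
space have the same cluster points, then one can be rearranged so that their
termwise distance tends to zero. The Main Theorem can be derived from this and the
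fact that Cantor space retracts onto each of its non-empty closed
subsets~\cite[Section~2]{kechris}. Our rule is a finite relative of the familiar
nearest-point construction of such a retraction, and for two letters our measure
of mismatch is the XOR distance, known for instance from~\cite{mm}.

Both routes first construct an auxiliary object (an enlarged algebra, or a cluster
set and a retraction) and then leave the bijection to a separate theorem.
The proof below needs neither step, and uses none of these results.

\section{Preliminaries}\label{sec:prelims}

Alphabets are finite and non-empty. We write $|w|$ for the length of a word~$w$,
$\varepsilon$ for the empty word, and $g[X]$ for the image of a set $X$ under a
function~$g$. An \emph{enumeration} of a countably infinite set lists each element
exactly once. The only fact on regular languages needed for the Main Theorem is
that a language is regular if it differs in finitely many words from $F\Gamma^*$
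for some finite $F \subseteq \Gamma^*$.

We take the target alphabet to be $\Gamma = \{0,1,\ldots,k-1\}$.
For $u,u' \in \Gamma^\ell$, the word $u - u' \in \Gamma^\ell$ is their letterwise
difference modulo~$k$. We order $\Gamma^\ell$ lexicographically. Its least element
is $0^\ell$, and an inequality $u \le u'$ remains true when both words are cut to
their first $i$ letters.

\section{Main Result}\label{sec:main}

We first try out the rule on an example. The nature of the encoded objects plays
no role, so we encode $\nat = \{0,1,2,\ldots\}$, in its usual order, over
$\Gamma = \{0,1\}$. Let $L_1$ be the even numbers and $L_2$ the primes.
The first seven steps are as follows.
\begin{center}
  \begin{tabular}{l|ccccccc}
    target word         & $\varepsilon$ & $0$ & $1$ & $00$ & $01$ & $10$ & $11$ \\
    \hline
    number picked       & $0$           & $1$ & $2$ & $9$  & $3$  & $4$  & $6$  \\
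    its membership bits & $\varepsilon$ & $0$ & $1$ & $00$ & $01$ & $10$ & $10$
  \end{tabular}
\end{center}
The word $11$ asks for an even prime. None is left, so it settles for an even
non-prime, as do all later words beginning with $11$. Whatever $L_3,L_4,\ldots$
are, the even numbers receive the codes $\{\varepsilon\} \cup 1\Gamma^*$, and the
primes the codes $\{1\} \cup 01\Gamma^*$.

The Main Theorem is the case $A = \Sigma^*$ of the following statement.

\begin{theorem}\label{thm:main}
  Let $A$ be a countably infinite set, let $L_1,L_2,\ldots$ be subsets of $A$,
  not necessarily distinct, and let $|\Gamma| \ge 2$. There is a bijection
  $g : A \to \Gamma^*$ such that every $g[L_i]$ is regular. In fact, $g[L_i]$
  differs in finitely many words from $F_i\Gamma^*$ for some
  $F_i \subseteq \Gamma^i$.
\end{theorem}

\begin{proof}
  Fix an enumeration of $A$, and an enumeration $w_0,w_1,\ldots$ of $\Gamma^*$.
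  Let $\chi_i : A \to \{0,1\}$ be the characteristic function of $L_i$.
  For $x \in A$, $\ell \in \nat$ and $w \in \Gamma^\ell$, define the
  \emph{profile} $p_\ell(x) \in \Gamma^\ell$ and the \emph{mismatch}
  $d(w,x) \in \Gamma^\ell$ by
  \begin{align*}
    p_\ell(x) &= \chi_1(x)\,\chi_2(x) \cdots \chi_\ell(x) \,, &
    d(w,x) &= w - p_\ell(x) \,.
  \end{align*}
  At step $n = 0,1,2,\ldots$, pick $x_n \in A \setminus \{x_0,\ldots,x_{n-1}\}$
  with $d(w_n,x_n)$ as small as possible; in case of a tie, pick the element that
  comes first in $A$. Set $g(x_n) = w_n$.

  \medskip\noindent
  \emph{Bijectivity.}
  The $x_n$ are distinct, so it suffices to show that every $x \in A$ is picked.
  Suppose that $x$ never is. At each of the infinitely many steps $n$ with
  $w_n \in \{p_0(x),p_1(x),\ldots\}$, the element $x$ is available and has
  mismatch $0\cdots0$, so $x_n$ precedes $x$. But only finitely many elements
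  precede~$x$, a contradiction.

  \medskip\noindent
  \emph{Regularity.}
  Fix $i \ge 1$ and $u \in \Gamma^i$, and consider only the steps $n$ with
  $w_n \in u\Gamma^*$. If $m < n$ are two such steps, then $x_n$ was available at
  step $m$, so $d(w_m,x_m) \le d(w_m,x_n)$. Cutting both sides to their first $i$
  letters gives
  \begin{align*}
    d(u,x_m) \le d(u,x_n) \,.
  \end{align*}
  Along these steps, $d(u,x_n)$ is thus non-decreasing in the finite set
  $\Gamma^i$, hence eventually constant. Then so is $p_i(x_n) = u - d(u,x_n)$,
  and so is its last letter $\chi_i(x_n)$. Therefore $g[L_i]$ contains either
  finitely many words of $u\Gamma^*$, or all but finitely many. Let $F_i$ be the
  set of $u \in \Gamma^i$ of the second kind. As only finitely many words are
  shorter than $i$, the language $g[L_i]$ differs from $F_i\Gamma^*$ in finitely
  many words.
\end{proof}

\section{Consequences for Encodings}\label{sec:cons}

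The proof of the Main Theorem is complete. This section records what else the
construction gives. First, the simple form of the images lets us drop the
assumption $|\Gamma| \ge 2$.

\begin{corollary}\label{cor:unary}
  The Main Theorem also holds for the target alphabet $\{0\}$.
\end{corollary}

\begin{proof}
  Take $g : \Sigma^* \to \{0,1\}^*$ from Theorem~\ref{thm:main}.
  Dyadic numeration,
  $\nu(a_1 \cdots a_\ell) = \sum_{j=1}^{\ell} (a_j+1)\,2^{j-1}$,
  is a bijection $\{0,1\}^* \to \nat$ with $\nu(uv) = \nu(u) + 2^{|u|}\nu(v)$.
  So it maps $u\{0,1\}^*$ onto $\nu(u) + 2^{|u|}\nat$.
  Hence, for $L \in \mcl{L}$, the set $\nu[g[L]]$ differs in finitely many
  numbers from a finite union of arithmetic progressions, and the bijection
  $x \mapsto 0^{\nu(g(x))}$ maps $L$ onto a regular language.
\end{proof}

Next, the greedy rule is an algorithm as soon as one can tell which profiles are
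still available.

\begin{proposition}\label{prop:comp}
  In Theorem~\ref{thm:main}, let $A$ be a decidable set of words, and suppose that
  one can decide
  \begin{enumerate}
    \item[(i)] given $i$ and $x \in A$, whether $x \in L_i$, and
    \item[(ii)] given $b \in \{0,1\}^*$ and a finite set $E \subseteq A$,
      whether $S_{b,E} = \{ x \in A \setminus E \mid p_{|b|}(x) = b \}$ is empty.
  \end{enumerate}
  Then $g$ can be chosen computable.
\end{proposition}

\begin{proof}
  Use computable enumerations of $A$ and $\Gamma^*$. At step $n$, put
  $E = \{x_0,\ldots,x_{n-1}\}$. By (ii) we can find the $b$ of length $|w_n|$
  that minimizes $w_n - b$ subject to $S_{b,E} \ne \varnothing$. By (i) we can
  find the first element of $S_{b,E}$, which is $x_n$. To compute $g(x)$, run
  these steps until $x$ is picked.
\end{proof}

The passage from injective to bijective encodings, which is the main step
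of~\cite{egh} (Lemma~6 and Proposition~7 there), now becomes a corollary.
Its effective version in~\cite{egh} assumes a test for finiteness as well as for
emptiness; the latter suffices.

\begin{corollary}\label{cor:inj}
  Let $A$ be countably infinite, $|\Gamma| \ge 2$, and $f : A \to \Gamma^*$
  injective. There is a bijection $g : A \to \Gamma^*$ such that $g[f^{-1}[R]]$
  is regular for every regular $R \subseteq \Gamma^*$.
  If $A$ is a decidable set of words, $f$ is computable, and emptiness of
  $R \cap f[A]$ can be decided from an automaton for $R$, then $g$ can be chosen
  computable.
\end{corollary}

\begin{proof}
  List all finite automata over $\Gamma$ effectively, let $R_1,R_2,\ldots$ be
  their languages, and apply Theorem~\ref{thm:main} to $L_i = f^{-1}[R_i]$.
  Under the additional hypotheses, condition (i) of Proposition~\ref{prop:comp}
  is clear. Condition (ii) holds because $S_{b,E} = f^{-1}[R \setminus f[E]]$,
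  where $R$ is the Boolean combination of $R_1,\ldots,R_{|b|}$ specified by $b$.
\end{proof}

Finally we recover the result that gives~\cite{egh} its title (Corollary~9 there).
As in that paper, a context-free language supplies the decidability.

\begin{corollary}\label{cor:title}
  There is a computable bijection $g : \{0,1\}^* \to \{0,1\}^*$ under which all
  regular languages have regular images, while some regular language has a
  non-regular preimage.
\end{corollary}

\begin{proof}
  Let $L_1 = \{ 0^n1^n \mid n \in \nat \}$, and let $L_2,L_3,\ldots$ be the
  languages of an effective list of all finite automata over $\{0,1\}$.
  Condition (i) of Proposition~\ref{prop:comp} is clear. The set
  $S_{\varepsilon,E}$ is never empty. For $b \ne \varepsilon$, the set $S_{b,E}$
  is the intersection of an effectively given regular language with $L_1$ or its
  complement, both of which are context-free. Emptiness of the intersection of a
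  context-free and a regular language is decidable~\cite{hmu}, so (ii) holds.
  The resulting $g$ makes every $g[L_i]$ regular, and the preimage $L_1$ of
  $g[L_1]$ is not regular.
\end{proof}

\section{Conclusion and Further Questions}\label{sec:questions}

Letting each target word pick its best available match proves the theorem of
Endrullis, Grabmayer and Hendriks directly. It also shows that:
\begin{enumerate}
  \item[(A)] with finitely many exceptions, membership in $L_i$ can be read off
    the first $i$ letters of the code (Theorem~\ref{thm:main});
  \item[(B)] one target letter is enough for regularity
    (Corollary~\ref{cor:unary});
  \item[(C)] tests for membership and emptiness make the encoding computable
    (Proposition~\ref{prop:comp}).
\end{enumerate}
The construction ensures that the given sets become regular, and it may make other
sets regular too. The questions at the end of~\cite{egh} ask for computable
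encodings that capture \emph{exactly} a prescribed class. We have not addressed
them, and leave open whether a greedy rule can give such control.

\end{document}
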